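\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[A short proof of mixed-norm estimates for Stokes systems]{A short proof of the mixed-norm estimates for non-stationary Stokes systems with singular VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 76D07, 35B45; Secondary: 35K40, 42B25}
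\keywords{Stokes system, interior estimates, mixed norms, VMO coefficients, duality}

\begin{abstract}
We give a short proof of the interior mixed-norm estimates of Dong and Phan for time-dependent Stokes systems in divergence and non-divergence form. It covers the full range of exponents and, in divergence form, coefficients with an unbounded skew-symmetric part. The equation is used only once, with an explicit test function. No auxiliary Stokes problem, preliminary Caccioppoli inequality, Muckenhoupt weights, extrapolation, or iteration is needed.
\end{abstract}
\maketitle

\section{Introduction and main results}

In this paper, we give a short proof of the interior estimates obtained by Dong and Phan \cite{DP} for Stokes systems with rough viscosity coefficients. The main object is the system
\begin{equation}\label{div-eq}
u_t-D_i(a_{ij}D_ju)+\nabla p=\Div f,\quad \Div u=g
\end{equation}
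for a velocity $u(t,x)\in\bR^d$ and a pressure $p(t,x)$, where the matrix $f=(f_{ki})$ and the function $g$ are given. The coefficients are measurable and split as $a_{ij}=b_{ij}+d_{ij}$, where, for some $\nu\in(0,1)$ and all $\xi\in\bR^d$,
\begin{gather}
b_{ij}=b_{ji},\quad \nu|\xi|^2\le b_{ij}\xi_i\xi_j,\quad |b_{ij}|\le\nu^{-1},\label{ell}\\
d_{ij}=-d_{ji},\quad d_{ij}\in L_{1,\mathrm{loc}}.\label{skew}
\end{gather}
When $d_{ij}=0$, the same argument handles the non-divergence form system
\begin{equation}\label{nondiv-eq}
u_t-a_{ij}D_{ij}u+\nabla p=f,\quad \Div u=g,
\end{equation}
in which $f$ is a vector field.

The estimates are of interest because they contain no pressure term and allow $d_{ij}$ to be unbounded. In \cite{DP}, the second feature is used to treat the convection term of the Navier--Stokes equations as part of the coefficients. We deal only with the linear estimates and do not revisit that application.

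To state the results, we need some notation. For $z_0=(t_0,x_0)$, let $Q_r(z_0)=(t_0-r^2,t_0]\times B_r(x_0)$ and $Q_r=Q_r(0)$. We write $(h)_Q$ for the average of $h$ over $Q$, and $s'=s/(s-1)$. The norm of $L_{s,q}(Q)$ is the $L_s$-norm in $t$ of the $L_q$-norm in $x$. Functions in $C_0^\infty(Q)$ have compact support in the interior of $Q$. The regularity condition on the coefficients is that of \cite{DP}.

\begin{assumption}[$\delta,\alpha_0$]\label{vmo}
For some $R_0\in(0,1/4)$, every cylinder $Q=Q_r(z_0)$ with $z_0\in Q_{2/3}$ and $r<R_0$ admits coefficients $\bar a_{ij}(t)=\bar b_{ij}(t)+\bar d_{ij}(t)$ that satisfy \eqref{ell}--\eqref{skew} and
\[
(|a_{ij}-\bar a_{ij}|^{\alpha_0})_Q^{1/\alpha_0}\le\delta .
\]
\end{assumption}

Let $d_{ij}\in L_{s',q'}(Q_1)$ and $u,Du\in L_{s,q}(Q_1)$. We call $u$ a weak solution of \eqref{div-eq} in $Q_1$ if $\Div u=g$ and
\begin{equation}\label{weak}
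\int_{Q_1}\big(u\cdot\phi_t-a_{ij}D_ju\cdot D_i\phi\big)=\int_{Q_1}f_{ki}D_i\phi_k
\end{equation}
for all $\phi\in C_0^\infty(Q_1)^d$ with $\Div\phi=0$. The main theorem is the following.

\begin{theorem}\label{thm-div}
Let $s,q\in(1,\infty)$, $\nu\in(0,1)$, and $\min(s,q)'<\alpha_0<\infty$. There are constants $\delta\in(0,1)$ and $N$, depending only on $d,\nu,s,q,\alpha_0$, with the following property. Let \eqref{ell}--\eqref{skew} and Assumption \ref{vmo} $(\delta,\alpha_0)$ hold, and let $d_{ij}\in L_{s',q'}(Q_1)$ and $f,g\in L_{s,q}(Q_1)$. Then every weak solution of \eqref{div-eq} in $Q_1$ with $u,Du\in L_{s,q}(Q_1)$ satisfies
\begin{equation}\label{est-div}
\norm{Du}_{L_{s,q}(Q_{1/2})}\le N\Big[\norm{f}_{L_{s,q}(Q_1)}+\norm{g}_{L_{s,q}(Q_1)}+R_0^{-1}\norm{u}_{L_{s,q}(Q_1)}\Big].
\end{equation}
\end{theorem}

Its counterpart for \eqref{nondiv-eq} concerns second derivatives.

\begin{theorem}\label{thm-nondiv}
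Let $s,q\in(1,\infty)$ and $\nu\in(0,1)$. There are constants $\delta\in(0,1)$ and $N$, depending only on $d,\nu,s,q$, with the following property. Let $d_{ij}=0$, let \eqref{ell} and Assumption \ref{vmo} $(\delta,1)$ hold, and let $f,Dg\in L_{s,q}(Q_1)$. If $u,Du,D^2u\in L_{s,q}(Q_1)$ and \eqref{nondiv-eq} holds in $Q_1$ in the sense of distributions, then
\begin{equation}\label{est-nondiv}
\norm{D^2u}_{L_{s,q}(Q_{1/2})}\le N\Big[\norm{f}_{L_{s,q}(Q_1)}+\norm{Dg}_{L_{s,q}(Q_1)}+R_0^{-2}\norm{u}_{L_{s,q}(Q_1)}\Big].
\end{equation}
\end{theorem}

\begin{remark}
These are Theorems 1.8 and 1.10 of \cite{DP}. The conditions imposed there on $u_t$ and $p$ are not needed, and the dependence on $R_0$ is now explicit. The variant with $\norm{u}_{L_{s,1}(Q_1)}$ on the right-hand side is obtained in Remark \ref{rem-L1}.
\end{remark}

Let us comment on related work. For constant coefficients, interior mixed-norm estimates without the pressure appear in \cite{CSYT}. The method of \cite{DP} was extended to boundary estimates in \cite{DKP}. R.~Dong, Li, and Wang \cite{DLW} applied a level set argument to the vorticity equation, for $s=q$ and coefficients that are H\"older continuous in $x$. For bounded coefficients, H.~Dong and Kwon \cite{DKw} upgraded the two theorems from a priori estimates to regularity results. Their argument takes the estimates of \cite{DP} as an input.

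We now describe the proof. We keep two ideas from \cite{DP}: the pressure is removed by passing to the vorticity $\omega$, as in Serrin \cite{Serrin}, and the mean oscillation of $\omega$ is estimated by freezing the coefficients in $x$, as in Krylov \cite{Kry07}. The rest of the argument is replaced by three observations.

First, the local Fefferman--Stein inequality in \cite{DP} leaves the average of $|\omega|$ as a remainder. It is controlled there by a separate perturbation argument, based on a Caccioppoli inequality for the frozen Stokes system, which is itself proved by iteration. In fact, only the \emph{signed} average of $\omega$ has to be controlled. Since $\omega$ is a curl, this takes one integration by parts and no equation.

Second, the mean oscillation is estimated in \cite{DP} by solving a Stokes system with prescribed divergence in $\bR^d$ and splitting $u$ into two parts. We obtain it by inserting a single explicit test function into the equation.

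Third, mixed norms are reached in \cite{DP} through the weighted Fefferman--Stein theorem on spaces of homogeneous type and the extrapolation theorem of \cite{DK}. The local estimates are then assembled by a covering and a second iteration. We instead pair $\omega$ with a function in $L_{s',q'}$. Unlike mixed norms, the resulting integrals are additive over Whitney cubes. Summing them puts the same weighted norm of $Du$ on both sides, and the error is absorbed in one step.

Apart from elementary interpolation inequalities, we quote only three classical results, \eqref{max}--\eqref{heat} below. None of them involves the Stokes system or coefficients depending on $x$, and estimates of all three kinds are also used in \cite{DP}.

The paper is arranged as follows. Section \ref{sec-pre} contains three lemmas, which serve for both systems. Theorems \ref{thm-div} and \ref{thm-nondiv} are deduced from them in Sections \ref{sec-div} and \ref{sec-nondiv}.

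\section{Preliminary estimates}\label{sec-pre}

Let $\cM h(z)$ be the supremum of $(|h|)_Q$ over all cylinders $Q=Q_r(z_0)$ containing $z$, and let $\cM_\rho h=(\cM|h|^\rho)^{1/\rho}$. The maximal theorem in mixed norms (\cite{FS,Bagby}; see also \cite[Corollary 2.6]{DK}) gives
\begin{equation}\label{max}
\norm{\cM_\rho h}_{L_{s,q}(\bR^{d+1})}\le N(d,s,q,\rho)\norm{h}_{L_{s,q}(\bR^{d+1})},\quad 1\le\rho<\min(s,q).
\end{equation}
Write $\nabla\times v=(D_kv_l-D_lv_k)_{k,l}$. By the $L_q$-boundedness of the Riesz transforms, for $1<q<\infty$ and $v\in W^1_q(\bR^d)^d$,
\begin{equation}\label{divcurl}
\norm{Dv}_{L_q(\bR^d)}\le N(d,q)\big[\norm{\nabla\times v}_{L_q(\bR^d)}+\norm{\Div v}_{L_q(\bR^d)}\big].
\end{equation}
Finally, if $\bar b_{ij}(t)$ satisfy \eqref{ell}, $1<m<\infty$, and $\Phi\in C_0^\infty(\bR^{d+1})$, then
\begin{equation}\label{heat}
\norm{D^2\Phi}_{L_m(\bR^{d+1})}\le N(d,\nu,m)\norm{\Phi_t+\bar b_{ij}(t)D_{ij}\Phi}_{L_m(\bR^{d+1})};
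\end{equation}
see \cite[Theorem 1.1]{Kry01} or \cite[Theorem 3.1]{KP}.

From now on, $\norm{\cdot}$ is the norm of $L_{s,q}(Q_{2/3})$, and functions on subsets of $Q_{2/3}$ are extended by zero when $\cM$ is applied. We use a parameter $K\ge4\sqrt d$, to be chosen at the end. \emph{Constants denoted by $N$ do not depend on $K$, $R_0$, or $\delta$.}

\subsection{Sharp function estimates on Whitney cubes}
For $t\le0$ and $x\in\bR^d$, set
\[
\zeta(t,x)=\big(2/3-\max\{|t|^{1/2},|x|\}\big)_+ .
\]
Then $\{\zeta>0\}=Q_{2/3}$, $\zeta\le1$, $|D\zeta|\le1$, and $\zeta\ge1/6$ on $Q_{1/2}$. Moreover, $|\zeta-\zeta(z_0)|\le r$ on $Q_r(z_0)$ whenever $t_0\le0$.

A \emph{dyadic cube} of side $\ell\in2^{\bZ}$ is a set
\[
P=(t_P-\ell^2,t_P]\times\big(x_P+[0,\ell)^d\big),\quad z_P=(t_P,x_P)\in\ell^2\bZ\times\ell\bZ^d,\quad t_P\le0 .
\]
Since $P\subset Q_{\sqrt d\,\ell}(z_P)$, we have $(|h|)_P\le N\cM h$ on $P$. Put $P^*=Q_{K\ell}(z_P)$, and call $P$ \emph{admissible} if $K\ell\le R_0\zeta$ on $P$. In that case $z_P\in Q_{2/3}$ and $K\ell<R_0$, so Assumption \ref{vmo} applies to $P^*$. Also $|\zeta-\zeta(z_P)|\le\zeta(z_P)/4$ on $P^*$, so that
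\begin{equation}\label{comp}
P^*\subset Q_{2/3},\qquad \sup_{P^*}\zeta\le2\inf_{P^*}\zeta .
\end{equation}

Dyadic subcubes of admissible cubes are admissible, and every point of $Q_{2/3}$ lies in an admissible cube. Hence the maximal admissible cubes form a partition $\cW$ of $Q_{2/3}$. If $P\in\cW$ has side $\ell$, then $R_0\zeta<2K\ell$ at some point of its parent, on which $\zeta$ varies by at most $4\sqrt d\,\ell\le K\ell$. Therefore
\begin{equation}\label{whitney}
K\ell\le R_0\zeta\le3K\ell\quad\text{on }P\in\cW .
\end{equation}
For $w\in L_1(Q_{2/3})$ and $z\in Q_{2/3}$, define
\[
w^\#(z)=\sup\big\{(|w-(w)_P|)_P:\ P\ni z,\ P\text{ admissible}\big\}.
\]

The first lemma is a dyadic form of a known duality inequality; see \cite[Chapter IV, \S2]{Stein} and \cite{Lerner}. We include the standard proof by atomic decomposition.

\begin{lemma}\label{lem-dual}
If $P$ is admissible, $w\in L_1(Q_{2/3})$, and $\psi\in L_\infty(P)$, then
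\[
\Big|\int_P(w-(w)_P)\psi\Big|\le N(d)\int_Pw^\#\,\cM\psi .
\]
\end{lemma}

\begin{proof}
We may assume that $(|\psi|)_P>0$. For $n\ge0$, let $\lambda_n=2^n(|\psi|)_P$. Let $\cF_n$ be the family of maximal dyadic cubes $S\subset P$ with $(|\psi|)_S\ge\lambda_n$, and let $\Omega_n$ be their union. Define $\psi_n=(\psi)_S$ on each $S\in\cF_n$ and $\psi_n=\psi$ on $P\setminus\Omega_n$. Then $\psi_0=(\psi)_P$, and $\psi_n=\psi$ for large $n$. By maximality and the Lebesgue differentiation theorem, $|\psi_n|\le2^{d+2}\lambda_n$ a.e.

Each cube of $\cF_{n+1}$ lies in a cube of $\cF_n$. Thus $\psi_{n+1}-\psi_n$ vanishes outside $\Omega_n$ and has mean zero on each $S\in\cF_n$. Since $\int_P(w-(w)_P)\psi=\int_Pw(\psi-\psi_0)$, we get
\[
\Big|\int_P(w-(w)_P)\psi\Big|
=\Big|\sum_n\sum_{S\in\cF_n}\int_S(w-(w)_S)(\psi_{n+1}-\psi_n)\Big|
\le N\sum_n\lambda_n\int_{\Omega_n}w^\# .
\]
On $\Omega_n$ we have $\lambda_n\le N\cM\psi$. Summing a geometric series gives $\sum_n\lambda_nI_{\Omega_n}\le N\cM\psi$, and the lemma follows.
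\end{proof}

The next lemma holds for any vector field, whether or not it solves an equation. Related local Fefferman--Stein inequalities on domains, with unmixed norms, can be found in \cite{DRS,KV,LO}. The use of powers of the distance to the boundary to absorb errors is familiar from interior Schauder theory \cite[Chapter 6]{GT}.

\begin{lemma}\label{lem-grad}
Let $s,q\in(1,\infty)$ and $\gamma\ge1$. Let $v$ be a vector field with $v,Dv\in L_{s,q}(Q_1)$, and let $\omega=\nabla\times v$. Then
\[
\norm{\zeta^\gamma Dv}\le N(d,s,q,\gamma)\Big[\norm{\zeta^\gamma\omega^\#}+\norm{\zeta^\gamma\Div v}+KR_0^{-1}\norm{\zeta^{\gamma-1}v}\Big].
\]
\end{lemma}

\begin{proof}
Let $w=D_kv_l-D_lv_k$ be an entry of $\omega$, and let $P\in\cW$ have side $\ell$. Choose $\chi\in C_0^\infty(P)$ with $(\chi)_P=1$ and $|\chi|+\ell|D\chi|\le N(d)$. Integrating by parts in $(w\chi)_P$, we find
\begin{equation}\label{mean}
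|(w)_P|\le\big|\big((w-(w)_P)\chi\big)_P\big|+|(w\chi)_P|\le N\big(w^\#+\ell^{-1}|v|\big)_P .
\end{equation}
Let $\psi\ge0$ be bounded on $Q_{2/3}$. We apply Lemma \ref{lem-dual} to $I_P\psi\sgn w$, and then use \eqref{mean} and the bound $(\psi)_P\le N\cM\psi$ on $P$. This gives
\[
\int_P|w|\psi\le N\int_Pw^\#\cM\psi+|(w)_P|\int_P\psi\le N\int_P\big(w^\#+\ell^{-1}|v|\big)\cM\psi .
\]
Multiply by $\sup_P\zeta^\gamma$, use \eqref{whitney}, and sum over $P\in\cW$ to obtain
\[
\int_{Q_{2/3}}\zeta^\gamma|w|\psi\le N\int_{Q_{2/3}}\big(\zeta^\gamma w^\#+KR_0^{-1}\zeta^{\gamma-1}|v|\big)\cM\psi .
\]
By H\"older's inequality, \eqref{max} in $L_{s',q'}$ with $\rho=1$, and duality,
\[
\norm{\zeta^\gamma\omega}\le N\norm{\zeta^\gamma\omega^\#}+NKR_0^{-1}\norm{\zeta^{\gamma-1}v}.
\]
On the other hand, applying \eqref{divcurl} to $(\zeta^\gamma v)(t,\cdot)$ and taking the $L_s$-norm in $t$ yields
\[
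\norm{\zeta^\gamma Dv}\le N\big[\norm{\zeta^\gamma\omega}+\norm{\zeta^\gamma\Div v}+\norm{\zeta^{\gamma-1}v}\big].
\]
The last two inequalities prove the lemma.
\end{proof}

\subsection{Stokes systems with coefficients depending only on time}
Let $\bar b_{ij}(t)$ satisfy \eqref{ell}, and write $L=\partial_t+\bar b_{ij}(t)D_{ij}$. The weak form of the system $v_t-\bar b_{ij}D_{ij}v+\nabla p=\Div F$ in a cylinder $Q$ is
\begin{equation}\label{frozen}
\int_Qv\cdot L\phi=\int_QF_{ki}D_i\phi_k\quad\text{for all }\phi\in C_0^\infty(Q)^d\text{ with }\Div\phi=0 .
\end{equation}
No condition on $\Div v$ is needed in the following estimate.

\begin{lemma}\label{lem-osc}
Let $\sigma\in(1,\infty)$ and let $P$ be a dyadic cube. Suppose that $v,Dv\in L_1(P^*)$ and $F\in L_\sigma(P^*)$ satisfy \eqref{frozen} with $Q=P^*$. Then $\omega=\nabla\times v$ satisfies
\[
(|\omega-(\omega)_P|)_P\le N(d,\nu,\sigma)\Big[K^{-1}(|\omega|)_{P^*}+K^{d+2}(|F|^\sigma)_{P^*}^{1/\sigma}\Big].
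\]
\end{lemma}

\begin{proof}
After a translation and a scaling, $P^*=Q_1$, $P\subset Q_{\sqrt d/K}\subset Q_{1/4}$, and $|P|=K^{-d-2}$. Let $w=D_kv_l-D_lv_k$. For $\Phi\in C_0^\infty(Q_1)$, the field $\phi=(D_l\Phi)e_k-(D_k\Phi)e_l$ is divergence free, and $\int v\cdot L\phi=\int wL\Phi$. Hence, by \eqref{frozen} and \eqref{heat},
\begin{equation}\label{tested}
\Big|\int_{Q_1}wL\Phi\Big|\le N\norm{F}_{L_\sigma(Q_1)}\norm{D^2\Phi}_{L_{\sigma'}(Q_1)}\le N\norm{F}_{L_\sigma(Q_1)}\norm{L\Phi}_{L_{\sigma'}(Q_1)} .
\end{equation}
By mollification and dominated convergence, this remains true if $\Phi$ has compact support in the interior of $Q_1$ and its weak derivatives $\Phi_t$ and $D^2\Phi$ are bounded.

Let $\psi\in C_0^\infty(P)$ satisfy $\int\psi=0$ and $|\psi|\le2/|P|$. We construct $\Phi$ with $L\Phi$ close to $\psi$. The fundamental solution of $-L$ is
\[
\Gamma(t,x;\tau,y)=\frac{\exp\big(-\frac14A^{-1}(x-y)\cdot(x-y)\big)}{\sqrt{\det(4\pi A)}},\qquad A=\int_t^\tau\bar b(r)\,dr,
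\]
for $\tau>t$, and $\Gamma=0$ for $\tau\le t$. The function
\[
\varphi(z)=-\int_P\Gamma(z;z')\psi(z')\,dz'
\]
solves $L\varphi=\psi$ and vanishes for $t$ near $0$. It is bounded in $Q_1$ together with $D\varphi$, $D^2\varphi$, and $\varphi_t$.

The eigenvalues of $A$ are comparable to $\tau-t$. Thus, for some $c=c(d,\nu)>0$ and $0\le n\le3$,
\[
|D_x^n\Gamma|\le N(\tau-t)^{-(d+n)/2}e^{-c|x-y|^2/(\tau-t)} .
\]
Moreover, $D_y\Gamma=-D_x\Gamma$ and $\partial_\tau\Gamma=\bar b_{ij}(\tau)D_{x_ix_j}\Gamma$. If $z=(t,x)\in Q_1\setminus Q_{1/2}$ and $(\tau,y)\in Q_{1/4}$, then $|x-y|\ge1/4$ or $\tau-t\ge3/16$. It follows that, for such $z$, the functions $\Gamma(z;\cdot)$ and $D_x\Gamma(z;\cdot)$ are Lipschitz on $Q_{1/4}$ with constant $N(d,\nu)$. Since $\int\psi=0$, $\int|\psi|\le2$, and $\operatorname{diam}P\le NK^{-1}$, we conclude that
\begin{equation}\label{tail}
|\varphi|+|D\varphi|\le NK^{-1}\quad\text{in }Q_1\setminus Q_{1/2}.
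\end{equation}

Fix $\eta\in C_0^\infty((-1,1)\times B_1)$ with $\eta=1$ on $Q_{1/2}$, and take $\Phi=\eta\varphi$. Then
\[
L\Phi=\psi+E,\qquad E=\varphi L\eta+2\bar b_{ij}D_i\eta D_j\varphi .
\]
As $E$ vanishes on $Q_{1/2}$, \eqref{tail} gives $|E|\le NK^{-1}$ in $Q_1$. Therefore, by \eqref{tested},
\[
\Big|\int_Pw\psi\Big|\le NK^{-1}\norm{w}_{L_1(Q_1)}+NK^{d+2}\norm{F}_{L_\sigma(Q_1)} .
\]
By approximation, this holds for every measurable $\psi$ on $P$ with $\int_P\psi=0$ and $|\psi|\le2/|P|$. Choose $\psi=(\theta-(\theta)_P)/|P|$, where $\theta=\sgn(w-(w)_P)$. The left-hand side becomes $(|w-(w)_P|)_P$, and summing over $k,l$ finishes the proof.
\end{proof}

\section{The divergence form system and proof of Theorem \ref{thm-div}}\label{sec-div}

\begin{proof}[Proof of Theorem \ref{thm-div}]
The condition on $\alpha_0$ says that $1/\min(s,q)+1/\alpha_0<1$. We can thus fix $1<\sigma<\rho<\min(s,q)$ with $1/\sigma=1/\rho+1/\alpha_0$.

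Let $P$ be admissible, and let $\bar a_{ij}(t)$ be given by Assumption \ref{vmo} for $P^*$. Set
\[
F_{ki}=f_{ki}+(a_{ij}-\bar a_{ij})D_ju_k .
\]
By H\"older's inequality,
\[
(|F|^\sigma)_{P^*}^{1/\sigma}\le(|f|^\rho)_{P^*}^{1/\rho}+N\delta(|Du|^\rho)_{P^*}^{1/\rho}.
\]
Since $\bar d_{ij}$ is skew-symmetric and independent of $x$, for $\phi\in C_0^\infty(P^*)^d$ and a.e.\ $t$ we have
\[
-\int\bar a_{ij}D_ju\cdot D_i\phi\,dx=\int\bar a_{ij}\,u\cdot D_{ij}\phi\,dx=\int\bar b_{ij}\,u\cdot D_{ij}\phi\,dx .
\]
Hence \eqref{weak} implies \eqref{frozen} with $v=u$ and $Q=P^*$. By Lemma \ref{lem-osc}, $\omega=\nabla\times u$ satisfies
\[
(|\omega-(\omega)_P|)_P\le N\big(K^{-1}+K^{d+2}\delta\big)(|Du|^\rho)_{P^*}^{1/\rho}+NK^{d+2}(|f|^\rho)_{P^*}^{1/\rho}.
\]
Multiply by $\zeta(z)$, where $z\in P$, and move $\zeta$ inside the averages by \eqref{comp}. Taking the supremum over admissible $P\ni z$, we obtain
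\[
\zeta\omega^\#\le N\big(K^{-1}+K^{d+2}\delta\big)\cM_\rho(\zeta Du)+NK^{d+2}\cM_\rho(\zeta f)\quad\text{in }Q_{2/3}.
\]
Lemma \ref{lem-grad} with $\gamma=1$ and \eqref{max} now give
\begin{equation}\label{final-div}
\norm{\zeta Du}\le N\big(K^{-1}+K^{d+2}\delta\big)\norm{\zeta Du}+N\big[K^{d+2}\norm{f}+\norm{g}+KR_0^{-1}\norm{u}\big],
\end{equation}
where $N=N(d,\nu,s,q,\alpha_0)$. Choose $K$, and then $\delta$, so that $N(K^{-1}+K^{d+2}\delta)\le1/2$. Both depend only on $d,\nu,s,q,\alpha_0$. The norm $\norm{\zeta Du}$ is finite by hypothesis, so the first term on the right can be absorbed. As $\zeta\ge1/6$ on $Q_{1/2}$, \eqref{est-div} follows.
\end{proof}

\section{The non-divergence form system and proof of Theorem \ref{thm-nondiv}}\label{sec-nondiv}

Here we apply the same lemmas to the first derivatives of $u$.

\begin{proof}[Proof of Theorem \ref{thm-nondiv}]
Fix $1<\sigma<\rho<\min(s,q)$, and define $\alpha$ by $1/\sigma=1/\rho+1/\alpha$. Let $P$ be admissible, and let $\bar a_{ij}(t)$ be given by Assumption \ref{vmo} for $P^*$. The matrix $a-\bar b$ is the symmetric part of $a-\bar a$, and its entries are bounded by $2/\nu$. Hence $(|a-\bar b|^\alpha)_{P^*}\le N\delta$. In $P^*$ we have
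\[
u_t-\bar b_{ij}D_{ij}u+\nabla p=h:=f+(a_{ij}-\bar b_{ij})D_{ij}u,
\]
and H\"older's inequality gives
\[
(|h|^\sigma)_{P^*}^{1/\sigma}\le(|f|^\rho)_{P^*}^{1/\rho}+N\delta^{1/\alpha}(|D^2u|^\rho)_{P^*}^{1/\rho}.
\]
Differentiating the equation in $x_m$, we see that $v=D_mu$ satisfies \eqref{frozen} in $P^*$, where $F$ has $m$th column $h$ and all other columns zero. Also $\Div v=D_mg$. Lemma \ref{lem-osc} and \eqref{comp} yield
\[
\zeta^2(\nabla\times D_mu)^\#\le N\big(K^{-1}+K^{d+2}\delta^{1/\alpha}\big)\cM_\rho(\zeta^2D^2u)+NK^{d+2}\cM_\rho(\zeta^2f).
\]
Using Lemma \ref{lem-grad} with $\gamma=2$ and \eqref{max}, and summing over $m$, we get
\begin{equation}\label{final-nondiv}
\begin{split}
\norm{\zeta^2D^2u}&\le N\big(K^{-1}+K^{d+2}\delta^{1/\alpha}\big)\norm{\zeta^2D^2u}\\
&\quad+N\big[K^{d+2}\norm{f}+\norm{Dg}+KR_0^{-1}\norm{\zeta Du}\big].
\end{split}
\end{equation}

It remains to treat the last term. For fixed $t\in(-4/9,0)$, the sections at time $t$ of the cubes in $\cW$ partition $B_{2/3}$. On such a section $C$, of side $\ell$, the usual interpolation inequality reads
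\[
\norm{Du}_{L_q(C)}\le K^{-1}\ell\norm{D^2u}_{L_q(C)}+NK\ell^{-1}\norm{u}_{L_q(C)} .
\]
Multiply by $K^2R_0^{-2}\ell$ and use \eqref{whitney}. Summing the $q$th powers over $C$ and taking the $L_s$-norm in $t$, we obtain
\[
KR_0^{-1}\norm{\zeta Du}\le NK^{-1}\norm{\zeta^2D^2u}+NK^3R_0^{-2}\norm{u}.
\]
Insert this into \eqref{final-nondiv}, and choose $K$ and then $\delta$ so that the total coefficient of $\norm{\zeta^2D^2u}$ on the right is at most $1/2$. Absorbing this term proves \eqref{est-nondiv}.
\end{proof}

\begin{remark}\label{rem-L1}
As noted in \cite{DP}, the last terms of \eqref{est-div} and \eqref{est-nondiv} may be replaced by a multiple of $\norm{u}_{L_{s,1}(Q_1)}$, with a constant depending also on $R_0$. To see this here, let $j=1$ for \eqref{div-eq} and $j=2$ for \eqref{nondiv-eq}, and use the weight $\zeta^\gamma$ with $\gamma=d+j$ in the proofs above. The last term in \eqref{final-div} or \eqref{final-nondiv} becomes $KR_0^{-1}\norm{\zeta^{\gamma-1}D^{j-1}u}$. On a cube $C\subset\bR^d$ of side $\ell\le1$,
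\[
\norm{D^{j-1}u}_{L_q(C)}\le K^{-1}\ell\norm{D^ju}_{L_q(C)}+N_K\ell^{1-\gamma}\norm{u}_{L_1(C)},
\]
where $N_K$ depends only on $d,q,K$. Multiplying by $(K/R_0)^\gamma\ell^{\gamma-1}$ and summing over the sections as before gives
\[
KR_0^{-1}\norm{\zeta^{\gamma-1}D^{j-1}u}\le NK^{-1}\norm{\zeta^\gamma D^ju}+N_KR_0^{-\gamma}\norm{u}_{L_{s,1}(Q_1)},
\]
and the first term on the right is again absorbed.
\end{remark}

\end{document}
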